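\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Det}{\operatorname{Det}}

\begin{document}

\title{An exact continuum in place of the squeezing side bands of the one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The squeezed-field description of Tomonaga--Luttinger liquids predicts sharp side bands in the density spectral function of a one-dimensional Bose gas. We determine this function in the side-band region without expanding in the interaction. First we show that the squeezing field decouples from the untruncated harmonic Lagrangian, so that any weight in this region must come from the microscopic nonlinearity. We then treat the Lieb--Liniger gas at zero temperature and at any repulsive coupling. We prove that, in the thermodynamic limit, the low-frequency spectral measure above the sound peak is absolutely continuous, and we obtain its leading behavior in closed form. Away from the peak it is $v(\partial K/\partial\rho_0)^2k^4/[8\pi^2(\omega^2-v^2k^2)]$, and it crosses over to a logarithm at a distance of order $k^2$ from the peak. There is thus no side band of any weight. The proof controls the Bethe-ansatz form-factor sum over arbitrarily many particle--hole pairs, uniformly in the system size.
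\end{abstract}

\maketitle

\section{Introduction}

Gapless quantum fluids in one dimension (1D) share a low-energy description, the Tomonaga--Luttinger liquid (TLL) \cite{haldane,giamarchi}. With $\hbar=1$, its Hamiltonian is
\begin{align}
\hat H_0=\frac{v}{2\pi}\int dx\,\bigl[K(\partial_x\hat\theta)^2+K^{-1}(\partial_x\hat\phi)^2\bigr],
\end{align}
where $v$ is the sound velocity and $K$ is the TL parameter. At positive frequency its density spectral function is the single line $A(k,\omega)=K|k|\,\delta(\omega-v|k|)$. Weight away from this line measures physics beyond free bosons, and it can be probed by Bragg spectroscopy \cite{fabbri}.

Nagao and Mathey \cite{nagao}, building on Ref.~\cite{seifie}, treated the Bogoliubov angle of $\hat H_0$ as a fluctuating field. At Gaussian order they found a sharp branch at $\omega=3v|k|$, whose weight relative to the main line tends to $1/4$ at large $K$. At second order they found shifted velocities and a further branch at $5v|k|$.

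Other approaches point to a weak continuum instead. For weakly interacting fermions, second-order perturbation theory gives a tail proportional to $k^4/(\omega^2-v^2k^2)$ and a logarithmic crossover near the peak \cite{pmga,pkkg}. Perturbation theory in irrelevant operators predicts the same tail at general coupling \cite{pereira,isg}. For the Lieb--Liniger gas \cite{lieb}, the response is known through second order in the inverse coupling \cite{granet}, and the contribution of two particle--hole pairs has been analyzed \cite{panfil}. The form-factor method of Refs.~\cite{kkmst,shashi,kozlowski} goes furthest microscopically. It takes the large-volume limit at a fixed number of pairs and sums afterwards. To our knowledge, the exchange of these two operations has not been justified at finite coupling. The difficulty is that the typical number of pairs diverges with the volume, while each form factor scales with a power of the volume that depends on the state.

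In this paper we overcome this difficulty in the region where the side bands were predicted. Our main result, Theorem~\ref{thm}, gives the leading spectral function there at every coupling, with an error bound. A single formula covers the range from $\omega-v|k|\sim k^2$ to $\omega\gg v|k|$. It excludes the side bands, proves the predicted tail, and extends the crossover of Ref.~\cite{pkkg} to a gas with arbitrary interaction strength.

Section~\ref{sec:sq} treats the squeezed-field Lagrangian, and Sec.~\ref{sec:model} introduces the microscopic model. Section~\ref{sec:result} states the theorem and the three lemmas behind it. We discuss the result in Sec.~\ref{sec:disc} and conclude in Sec.~\ref{sec:concl}. The proofs are in the appendices.

\section{Decoupling of the squeezing field}\label{sec:sq}

The Lagrangian expanded in Ref.~\cite{nagao} is ${\cal L}=\langle\Psi|\partial_\tau+\hat H_0|\Psi\rangle$ with $|\Psi\rangle=\hat S(\eta)\hat D(b)|0\rangle$. Here $\hat S$ and $\hat D$ are the two-mode squeeze operator and the displacement operator. Introduce the physical displacement
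\begin{align}
a_k=\langle\Psi|\hat b_k|\Psi\rangle=b_k\cosh|\eta_k|+b_{-k}^*\frac{\eta_k}{|\eta_k|}\sinh|\eta_k| .
\end{align}
The map $(b,\eta)\mapsto(a,\eta)$ has unit Jacobian on each time slice, and $|\Psi\rangle=\hat D(a)|\eta\rangle$ with $|\eta\rangle=\hat S(\eta)|0\rangle$. Operators linear in $\hat b,\hat b^\dagger$ have zero mean in $|\eta\rangle$. Since $\hat H_0$ is quadratic, it follows that
\begin{align}
{\cal L}=\Bigl[\tfrac12\sum_{k\ne0}(a_k^*\partial_\tau a_k-a_k\partial_\tau a_k^*)+H_0(a^*,a)\Bigr]+\langle\eta|\partial_\tau+\hat H_0|\eta\rangle ,
\end{align}
where $H_0(a^*,a)$ is the classical quadratic form. This is the familiar separation of the center and the width of a Gaussian wave packet \cite{heller}.

The fields $\phi=\langle\Psi|\hat\phi|\Psi\rangle$ and $\theta=\langle\Psi|\hat\theta|\Psi\rangle$ depend on $a$ alone. The integral over $\eta$ therefore cancels from their normalized correlators at every temperature, in agreement with the operator solution of $\hat H_0$. The side bands of Ref.~\cite{nagao} result from truncating the nonlinear change of variables between $a$ and $b$. To find the actual weight at these frequencies we must return to the interacting gas.

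\section{Model for the 1D Bose gas}\label{sec:model}

We consider $N$ bosons on a ring of length $L$, at fixed density $\rho_0=N/L$. In units $2m=1$,
\begin{align}
\hat H=-\sum_j\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad 0<c<\infty .
\end{align}
At zero temperature and $\omega>0$, the spectral function is
\begin{align}
A_L(k,\omega)=2\pi L\sum_{n:\,P_n=k}|\langle n|\hat\rho(0)|0\rangle|^2\,\delta(\omega-\omega_n),
\end{align}
where $P_n$ and $\omega_n$ are the momentum and excitation energy of the normalized eigenstate $|n\rangle$.

Put $\vartheta(z)=2\arctan(z/c)$. For any integers $I_1<\dots<I_N$, the Bethe equations
\begin{align}
t_n(\mu_j)=I_j,\qquad t_n(z)=\frac{N+1}2+\frac{1}{2\pi}\Bigl[Lz+\sum_l\vartheta(z-\mu_l)\Bigr]
\end{align}
have a unique real solution \cite{yang}. The corresponding states form an orthogonal basis \cite{dorlas}, with momenta $\sum\mu_j$ and energies $\sum\mu_j^2$. The ground state has $I_j=j$. We write $\lambda_j$ for its roots and $t_0$ for its counting function.

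Let $({\cal K}\varphi)(z)=\int_{-q}^q\vartheta'(z-z')\varphi(z')\,dz'/2\pi$. This operator has a positive kernel and norm less than one. Define $Z$, $Y$ and $R$ by
\begin{align}
(1-{\cal K})Z=1,\qquad(1-{\cal K})Y=z,\qquad(1-{\cal K})R(\cdot,z')=\vartheta'(\cdot-z'),\label{eq:dress}
\end{align}
and fix $q$ by $2\pi\rho_0=\int_{-q}^qZ$. We abbreviate $Z_q=Z(q)$, $Y_q=Y(q)$, $a=R(q,q)$ and $b=R(q,-q)>0$. The TLL parameters are $K=Z_q^2$ and $v=2Y_q/Z_q=\pi\rho_0/(mK)$ \cite{kbi}. With $K'=\partial K/\partial\rho_0$ at fixed $c$, the effective mass is \cite{isg}
\begin{align}
\frac1{m^*}=\frac1{m\sqrt K}\Bigl(1-\frac{\rho_0K'}{2K}\Bigr).\label{eq:mass}
\end{align}

\section{Spectral function above the sound peak}\label{sec:result}

\subsection{Main result}

Let $\omega_\pm=v|k|\pm k^2/(2|m^*|)$ and
\begin{align}
A_0(k,\omega)=\frac{vK'^2}{8\pi^2}\,\frac{k^4}{\omega+v|k|}\,\frac{1}{\omega_+-\omega_-}\ln\frac{\omega-\omega_-}{\omega-\omega_+},\label{eq:A0}
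\end{align}
read as a limit if $\omega_+=\omega_-$. Appendix~\ref{app:states} shows that $K'=2b$, so $A_0>0$ for $\omega>\omega_+$.

\begin{theorem}\label{thm}
Fix $c,\rho_0,\delta>0$. There are constants $\omega_0,C>0$ with the following property. Let $k\neq0$, and let $k_L\in(2\pi/L)\mathbb Z$ tend to $k$. Then for every interval $J\subset[\omega_++\delta k^2,\omega_0]$,
\begin{align}
\limsup_{L\to\infty}\Bigl|\int_JA_L(k_L,\omega)\,d\omega-\int_JA_0(k,\omega)\,d\omega\Bigr|\le C\int_J\omega^{3/32}A_0(k,\omega)\,d\omega .
\end{align}
\end{theorem}

The interval $J$ may be arbitrarily short. Hence every thermodynamic limit point of $A_L$ is absolutely continuous inside this region, with density $A=A_0[1+O(\omega^{3/32})]$. In particular, it contains no $\delta$ peak there. We have not optimized the exponent.

For $\omega-v|k|\gg k^2$, Eq.~(\ref{eq:A0}) reduces to
\begin{align}
A(k,\omega)\simeq\frac{vK'^2}{8\pi^2}\frac{k^4}{\omega^2-v^2k^2}.\label{eq:tail}
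\end{align}
The relative error stays controlled when $v|k|/\omega\to0$. At the two predicted side bands, Eq.~(\ref{eq:tail}) equals $K'^2k^2/(64\pi^2v)$ and $K'^2k^2/(192\pi^2v)$. For fixed $1<s_1<s_2$ and $k\to0$,
\begin{align}
\int_{s_1v|k|}^{s_2v|k|}A\,d\omega\simeq\frac{K'^2|k|^3}{16\pi^2}\ln\frac{(s_2-1)(s_1+1)}{(s_2+1)(s_1-1)} .
\end{align}
This weight is of order $|k|^3$, whereas Ref.~\cite{nagao} gives order $|k|$.

\subsection{Ingredients of the proof}

From now on $\omega$ is small, and $L$ is large depending on $k$ and $\omega$. The constants in $C$, $O(\cdot)$ and $\asymp$ depend only on $c,\rho_0,\delta$. By parity we take $k>0$, and we write $k$ for $k_L$.

We describe a state by its particles and holes at the two edges $\sigma=\pm$ of the Fermi sea. A right particle at distance $x$ occupies the integer $N+\frac12+x$. A right hole at distance $y$ vacates $N+\frac12-y$. Here $x,y\in\{\frac12,\frac32,\dots\}$, and the left edge is the mirror image. A \emph{configuration} is a finite set of such points, and $u$ denotes the distance of a generic point. A configuration is \emph{neutral} if each edge has as many particles as holes. Define
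\begin{align}
k_\sigma=\frac{2\pi}L\sum_{u\text{ at edge }\sigma}u,\qquad
d(n,n')=\sum\int_0^\infty\bigl|\#\{u\in n:u>s\}-\#\{u\in n':u>s\}\bigr|\,ds .
\end{align}
The last sum runs over the four kinds of points. For neutral configurations, $d(n,n')=\sum_j|I_j-I'_j|$. The shift function is $F=t_n-t_0$, and its edge values are $f_+(n)=-F(\lambda_N)$ and $f_-(n)=F(\lambda_1)$.

\begin{lemma}\label{lem:states}
There is $C_0$ such that every eigenstate with $\omega_n\le2\omega$ and $v|P_n|\le2\omega$ is a neutral configuration with $k_++k_-\le C_0\omega$. For all neutral configurations obeying this bound, $P_n=k_+-k_-$ and $\omega_n={\cal E}(n)+O(1/L)$, where
\begin{align}
{\cal E}(n)=\sum_x\hat\varepsilon(x)-\sum_y\hat\varepsilon(-y)
=v(k_++k_-)+\frac{2\pi^2}{m^*L^2}\Bigl(\sum_xx^2-\sum_yy^2\Bigr)+O(\omega^3).\label{eq:energy}
\end{align}
The function $\hat\varepsilon$ does not depend on $n$, and satisfies $\hat\varepsilon(0)=0$ and $\hat\varepsilon'(u)=(2\pi v/L)[1+O(u/L)]$. Moreover,
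\begin{align}
f_\pm(n)=\frac{ak_\pm-bk_\mp}{2\pi Z_q}+O(\omega^2),\qquad|f_\pm(n)-f_\pm(n')|\le\frac CL\,d(n,n').\label{eq:f}
\end{align}
\end{lemma}

It suffices to prove the theorem for $J=[\omega,\omega+\Delta]$ with fixed $0<\Delta\le\omega^4$, since longer intervals can be subdivided. Let ${\cal N}$ be the set of configurations in Lemma~\ref{lem:states} with $P_n=k$ and ${\cal E}(n)\in J$. We may sum over ${\cal N}$, because our estimates are unaffected by moving the ends of $J$ by $O(1/L)$.

Put $\Omega=\omega-vk$. The hypothesis on $J$ gives $\Omega-k^2/(2|m^*|)\ge\Omega/C$ and $\omega^2/C\le\Omega\le\omega$. Equation~(\ref{eq:energy}) gives $|2vk_-[1+O(\omega)]-\Omega|\le k^2/(2|m^*|)+O(\omega^3)$. Therefore
\begin{align}
k_+\asymp\omega,\qquad k_-\asymp\Omega\qquad(n\in{\cal N}).\label{eq:scales}
\end{align}
We accordingly set $M_+=L\omega$ and $M_-=L\Omega$, and write $\bar u=u/M_\sigma$ for a point at edge $\sigma$.

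For $f=(f_+,f_-)$, define a kernel between particles and holes at the same edge $\sigma$ by
\begin{align}
G_f(x,y)=\frac{\sin\pi f_\sigma}{\pi}\,\frac{\gamma_{f_\sigma}(x)\gamma_{-f_\sigma}(y)}{x+y},\qquad
\gamma_s(x)=\frac{\Gamma(x+\frac12+s)}{\Gamma(x+\frac12)},
\end{align}
and let $G_f=0$ between different edges. Also put
\begin{align}
\alpha=1+\int_{-q}^qzY(z)\frac{dz}{2\pi},\qquad R_0(z,z')=R(z,z')-\frac{Y(z)Y(z')}{\alpha}.
\end{align}
The next lemma holds for any number of pairs.

\begin{lemma}\label{lem:ff}
For $n\in{\cal N}$ and $f=f(n)$,
\begin{align}
|\langle n|\hat\rho(0)|0\rangle|=[1+O(\omega)]\,\frac{4\alpha k^2}{\omega^2}\,N^{-(f_+^2+f_-^2)/2}\,
\Bigl|\det_{x,y\in n}\bigl[G_f(x,y)+E_n(x,y)\bigr]\Bigr| ,\label{eq:ff}
\end{align}
where $|E_n(x,y)|\le CL^{-1}(\bar x\bar y)^{-1/16}$. If $x$ and $y$ lie at the edges $\sigma$ and $\sigma'$, and $\bar x,\bar y\ge\sqrt\omega$, then
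\begin{align}
E_n(x,y)=-\frac{R_0(\sigma q,\sigma'q)+O(\sqrt\omega)}{LZ_q}.\label{eq:Ehard}
\end{align}
\end{lemma}

The exponent of $N$ in Eq.~(\ref{eq:ff}) cannot be approximated, since any error in it is multiplied by $\ln N$. The last lemma deals with this. Let $D_f(n)=\det_{x,y\in n}G_f(x,y)$ for neutral $n$, and $D_f(n)=0$ otherwise. Define
\begin{align}
{\cal P}_f(n)=\prod_\sigma\bigl(1-e^{-1/M_\sigma}\bigr)^{f_\sigma^2}\,e^{-\sum_{u\in n}\bar u}\,D_f(n)^2,\qquad
\Pi(n)=\prod_{u\in n}\bigl(1+\min\{1,\sqrt{\bar u}\}\bigr).
\end{align}
For fixed real $f$, ${\cal P}_f$ is a probability measure, a product of two $z$-measures \cite{bo}. Its normalization is the summation identity used in Ref.~\cite{kkmst}. We show that the normalization survives approximately when $f$ depends on the configuration being summed.

\begin{lemma}\label{lem:soft}
For each $\beta\ge0$ there are $\eta_0,C_\beta>0$, independent of $M_\pm\ge1$, with the following property. Let $\eta\le\eta_0$, and let $f$ map configurations to $[-\eta,\eta]^2$. Suppose that $|f_\pm(X)-f_\pm(X')|\le\eta\sum_{u\in X\setminus X'}\bar u$ whenever $X'\subset X$. Then
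\begin{align}
\Bigl|\sum_n{\cal P}_{f(n)}(n)\,\Pi(n)^\beta-1\Bigr|\le C_\beta\,\eta .
\end{align}
\end{lemma}

The lemmas are proved in Appendices~\ref{app:states}--\ref{app:soft}, and Appendix~\ref{app:sum} derives the theorem from them. The dominant states have one large pair at each edge, accompanied by arbitrarily many soft pairs.

\section{Discussion}\label{sec:disc}

Equation~(\ref{eq:A0}) shows how squeezing does enter the density response. The equilibrium squeeze parameter is $\eta^0=\frac12\ln K$, so $K'=2K\,\partial\eta^0/\partial\rho_0$. A density wave modulates $\eta^0$ and thereby creates counterpropagating excitations, a coupling that is absent from $\hat H_0$. Their momenta $\pm(\omega\pm vk)/2v$ vary continuously with $\omega$, which produces a continuum.

The formula passes two checks. As $c\to\infty$ we have $K'\simeq4/c$, and the continuum disappears, as it must for the Tonks--Girardeau gas. If we formally insert the weak-coupling fermionic values $K=1-U_0/(2\pi v)$ and $v=\pi\rho_0/m$, we recover Eq.~(19) of Ref.~\cite{pkkg} at small $k$, including its coefficient.

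The theorem concerns contact interactions at zero temperature. Its constants are not uniform in $c$, and it does not describe the threshold singularity at $\omega_+$. It applies to every limit point of $A_L$, and we do not claim that the limit point is unique beyond the stated accuracy.

\section{Conclusions}\label{sec:concl}

We have determined the low-frequency density response of the Lieb--Liniger gas above the sound peak at every repulsive coupling. The squeezing side bands cancel in the harmonic theory, and the interacting gas has the continuum (\ref{eq:A0}) in their place. The proof rests on a determinant representation that is uniform in the number of pairs, and on a summation lemma for state-dependent exponents. The latter does not refer to the Hamiltonian, and it may be useful for other gapless integrable models.

\appendix

\section{Low-energy Bethe states}\label{app:states}

\emph{Thermodynamic identities.} Differentiating Eq.~(\ref{eq:dress}) and integrating by parts gives
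\begin{align*}
2\pi\partial_qZ(z)&=Z_q[R(z,q)+R(z,-q)],\qquad 2\pi Z'(z)=-Z_q[R(z,q)-R(z,-q)],\\
2\pi Y'(z)&=2\pi Z(z)-Y_q[R(z,q)+R(z,-q)].
\end{align*}
Since $\int_{-q}^qR(z,q)\,dz=2\pi(Z_q-1)$, we obtain $d\rho_0/dq=Z_q^2/\pi$ and $dZ_q/dq=bZ_q/\pi$. With Eq.~(\ref{eq:mass}), this gives
\begin{align}
K'=2b,\qquad\frac{(2Y/Z)'(q)}{Z_q}=\frac{2-bv/\pi}{Z_q}=\frac1{m^*}.\label{eq:thermo}
\end{align}

\emph{Ground state.} For every state, $t_n'\ge L/2\pi$, and each derivative of $t_n$ is $O(L)$ on the real axis. Define $q_L$ by $t_0(q_L)=N+\frac12$, so that $q_L\le\pi\rho_0$. The midpoint rule in the variable $t_0$ shows that $(1-{\cal K})t_0'=L/2\pi+O(1/L)$, with $q_L$ in place of $q$. Integrating the solution and using $d\rho_0/dq\ge1/\pi$ gives $q_L=q+O(L^{-2})$. Hence $t_0'=LZ/2\pi+O(1/L)$.

\emph{Classification.} Let $\varepsilon(z)=\int_q^z2Y$. This function is even, and $(1-{\cal K})\varepsilon=z^2-\text{const}$. On odd functions, ${\cal K}$ has the kernel $[\vartheta'(z-z')-\vartheta'(z+z')]/2\pi$, which is nonnegative for $z,z'\ge0$. Thus $Y(z)\ge z$ for $z\ge0$. It follows that $\varepsilon$ has the sign of $z^2-q^2$ and that $|\varepsilon|\ge|z^2-q^2|$. For every state,
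\begin{align*}
\sum_j\mu_j^2=\sum_j\varepsilon(\mu_j)-\int_{-q}^q\varepsilon\,dt_n+\text{const}.
\end{align*}
Because $\varepsilon(\pm q)=0$, the integral equals the sum of $\varepsilon$ over the sites $z\in t_n^{-1}(\mathbb Z)\cap[-q,q]$, up to $O(1/L)$. Consequently
\begin{align}
\omega_n=\sum_{\text{occupied},\,|z|>q}|\varepsilon(z)|+\sum_{\text{empty},\,|z|\le q}|\varepsilon(z)|+O(1/L).\label{eq:exactE}
\end{align}

If $\omega_n\le2\omega$, the integers labeling these sites have total distance $O(L\omega)$ from the nearer of $t_n(\pm q)$. They are distinct, so there are $O(\sqrt{L\omega})$ of them. Moving each endpoint by $O(\sqrt{L\omega})$ makes both edges neutral and keeps the total distance $O(L\omega)$. The new sea is $\{j_0+1,\dots,j_0+N\}$ for some integer $j_0$, and
\begin{align*}
P_n=\frac{2\pi}{L}\sum_j(I_j-j)=2\pi\rho_0j_0+O(\omega).
\end{align*}
The bound on $P_n$ forces $j_0=0$. This proves the first assertion of Lemma~\ref{lem:states} and the formula for $P_n$.

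\emph{Stability.} Subtract the Bethe equations of two states, multiply by ${\rm sgn}(\mu_j-\mu_j')$, and sum over $j$. The interaction terms are nonnegative in pairs, because $\vartheta$ is odd and increasing. Thus
\begin{align}
\sum_j|\mu_j-\mu_j'|\le\frac{2\pi}{L}\sum_j|I_j-I_j'| .\label{eq:stab}
\end{align}
This proves the Lipschitz bound in Eq.~(\ref{eq:f}). It also shows that $F$ is analytic and $O(\omega)$ for $|{\rm Im}\,z|\le c/2$.

\emph{Energy and shift function.} Define $z(u)$ by $(L/2\pi)\int_q^{z(u)}Z=u$, and let $\hat\varepsilon(u)=\varepsilon(z(u))$. The sites inside $[-q,q]$ are now exactly
\begin{align*}
\nu_j=t_n^{-1}(j),\qquad 1\le j\le N,\qquad\text{with}\quad\lambda_j-\nu_j=O(\omega/L).
\end{align*}
Since $t_n'=LZ/2\pi+O(\omega)$, a pair $(x,y)$ at one edge contributes $\hat\varepsilon(x)-\hat\varepsilon(-y)+O((x+y)/L^2)$ to Eq.~(\ref{eq:exactE}). Summing and using Eq.~(\ref{eq:thermo}) gives Eq.~(\ref{eq:energy}).

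The set $\{\mu_j\}$ is obtained from $\{\nu_j\}$ by replacing the hole rapidities with the particle rapidities. Expand $2\pi F(z)=\sum_j[\vartheta(z-\mu_j)-\vartheta(z-\lambda_j)]$ accordingly, using $\lambda_j-\nu_j=F(\lambda_j)/t_0'(\lambda_j)+O(\omega^2/L^2)$. The result is
\begin{align*}
(1-{\cal K})F=-\frac{k_+\vartheta'(z-q)-k_-\vartheta'(z+q)}{2\pi Z_q}+O(\omega^2).
\end{align*}
Inverting $1-{\cal K}$ completes the proof of Lemma~\ref{lem:states}.

\section{The density form factor}\label{app:ff}

We prove Lemma~\ref{lem:ff}. Write $F_j=F(\lambda_j)$ and $\sinc s=\sin(\pi s)/(\pi s)$. We may assume that all $F_j\ne0$, so that no $\lambda_l$ coincides with a $\mu_j$ or a $\nu_j$. Indeed, at fixed $L$ and quantum numbers, $F_j$ is analytic in $c$ and behaves as $-k/(\pi c)$ at large $c$. Its zeros are therefore isolated. The estimates below are locally uniform in $c$, and they extend to these zeros by continuity.

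\subsection{An exact rearrangement}

Let
\begin{align*}
Q(z)=\prod_j\frac{\mu_j-z}{\lambda_j-z}=1+\sum_j\frac{r_j}{\lambda_j-z},\qquad
\frac1{Q(z)}=1-\sum_j\frac{\tilde r_j}{\mu_j-z}.
\end{align*}
Put $V^\pm(z)=Q(z\mp ic)$, $V^\pm_j=V^\pm(\lambda_j)$, $\lambda_{jl}=\lambda_j-\lambda_l$ and $\mu_{jl}=\mu_j-\mu_l$. Slavnov's formula \cite{slavnov} and the Gaudin--Korepin norm \cite{kbi}, as collected in Eqs.~(2.8)--(2.14) of Ref.~\cite{dnp}, state that
\begin{gather*}
|\langle n|\hat\rho(0)|0\rangle|=\frac{|k|}{\|\lambda\|\|\mu\|}\Bigl|\prod_j(V_j^+-V_j^-)\prod_{j,l}\frac{\lambda_{jl}+ic}{\mu_j-\lambda_l}\;\frac{\det(1+U)}{V_1^+-V_1^-}\Bigr|,\qquad
U_{jl}=\frac{ir_j[\vartheta'(\lambda_{jl})-\vartheta'(\lambda_{1l})]}{V_j^+-V_j^-},\\
\|\mu\|^2=c^N\prod_{j<l}\Bigl(1+\frac{c^2}{\mu_{jl}^2}\Bigr)\det{\cal G}_n,\qquad
({\cal G}_n)_{jl}=2\pi t_n'(\mu_j)\delta_{jl}-\vartheta'(\mu_{jl}).
\end{gather*}

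We now change the rank-one part of the determinant; related manipulations appear in Ref.~\cite{piroli}. Put $h_j=i(V_j^+-V_j^-)=\sum_l\vartheta'(\lambda_{jl})r_l$ and $B_{jl}=h_j\delta_{jl}-r_j\vartheta'(\lambda_{jl})$. Then $Br=0$ and ${\bf 1}^TB=0$. The adjugate of $B$ is therefore $B_0\,r{\bf 1}^T$ for some scalar $B_0$. Since $\sum r_j=k$, we obtain $\det(1+U)\prod_jh_j=B_0h_1k$.

Let ${\sf C}_{jl}=1/(\mu_j-\lambda_l)$, so that ${\bf 1}^T{\sf C}^{-1}=\tilde r^T$. Expanding $Q^{\pm1}$ at infinity gives $\sum r_j\lambda_j=(\omega_n-k^2)/2$ and $\sum\tilde r_j\mu_j=(\omega_n+k^2)/2$. Hence
\begin{align*}
\det({\sf C}B+\mu\lambda^T)=\tfrac14B_0(\omega_n^2-k^4)\det{\sf C}.
\end{align*}
Partial fractions and $Q(\mu_j)=0$ give
\begin{align*}
({\sf C}B)_{jl}=\frac{h_l}{\mu_j-\lambda_l}-\frac{iV_l^+}{\mu_j-\lambda_l+ic}+\frac{iV_l^-}{\mu_j-\lambda_l-ic}.
\end{align*}
We have $V_l^\pm=|V_l^+|e^{\pm i\pi F_l}$. Thus $({\sf C}B+\mu\lambda^T)_{jl}=|V^+_l|\,S(\mu_j,\lambda_l)$, where, with $\Phi=2\sin\pi F$,
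\begin{gather}
S(z,z')=\frac{\Phi(z')}{z'-z}-T(z,z')=\frac{\Phi(z)}{z'-z}-\tilde T(z,z'),\label{eq:S}\\
T(z,z')=\frac{2c\cos\pi F(z')-(z-z')\Phi(z')}{(z-z')^2+c^2}-\frac{zz'}{\sqrt{V^+(z')V^-(z')}}.\nonumber
\end{gather}
The second equality in Eq.~(\ref{eq:S}) defines $\tilde T$. On bounded parts of the region $|{\rm Im}\,z|,|{\rm Im}\,z'|\le c/4$, both $T$ and $\tilde T$ are analytic and equal $T_0+O(\omega)$, where $T_0=\vartheta'(z-z')-zz'$.

Eliminating $B_0$ and using the Cauchy determinant for ${\sf C}$, we find
\begin{align}
|\langle n|\hat\rho(0)|0\rangle|^2=\frac{16k^4}{(\omega_n^2-k^4)^2}\,\frac{[\det S(\mu_j,\lambda_l)]^2}{\det{\cal G}_0\det{\cal G}_n}\;\prod_l|V_l^+|^2\prod_{j<l}\frac{\lambda_{jl}^2+c^2}{\mu_{jl}^2+c^2}.\label{eq:exactff}
\end{align}
The logarithm of the last two products is $-\frac12\iint\ln[(z-z')^2+c^2]\,d\tau(z)d\tau(z')$, with $\tau=\sum_j(\delta_{\mu_j}-\delta_{\lambda_j})$. It is $O(\omega^2)$ by Eq.~(\ref{eq:stab}).

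\subsection{Products over the Fermi sea}

Define
\begin{align*}
W(z)=\prod_j\frac{z-\nu_j}{z-\lambda_j},\qquad
w_j=-\frac{{\rm Res}_{\nu_j}W^{-1}}{\Phi(\nu_j)}=\frac{\lambda_j-\nu_j}{\Phi(\nu_j)}\prod_{l\ne j}\frac{\nu_j-\lambda_l}{\nu_j-\nu_l}.
\end{align*}
Since $F(\nu_j)=t_0(\lambda_j)-t_0(\nu_j)$, the mean value theorem gives
\begin{align}
\frac{\Phi(\nu_j)}{\lambda_j-\nu_j}=2\pi t_n'(\nu_j)\,\sinc F_j\,[1+O(\omega/N)].\label{eq:diag}
\end{align}

Pass to the variable $t=t_n(z)$, which sends $\nu_l$ to $l$ and $\lambda_l$ to $l+F_l$. The function $\Theta(z,z')=\ln\{[t_n(z)-t_n(z')]/(z-z')\}$ has bounded derivatives for real arguments. Therefore
\begin{align*}
\frac1{W(z)}=e^{-\chi(z)}\prod_l\Bigl(1-\frac{F_l}{t-l}\Bigr),\qquad
\chi(z)=\sum_l[\Theta(z,\lambda_l)-\Theta(z,\nu_l)],
\end{align*}
with $\chi,\chi'=O(\omega)$.

Put $F_t=F(t_0^{-1}(t))$. Its first two derivatives are $O(\omega/N)$ and $O(\omega/N^2)$. For integer $t$, omit the factor $l=t$ and replace every $F_l$ in the product by $F_t$. This lowers its logarithm by $\psi(t)+O(\omega N^{-1}\ln N)$, where $\psi(t)=\sum_l(F_t-F_l)/(t-l)$ satisfies $\psi=O(\omega)$ and $\psi'=O(\omega/N)$. The remaining product is a ratio of gamma functions. Up to factors $e^{O(\omega N^{-1}\ln N)}$, we obtain
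\begin{align*}
W(t_n^{-1}(t))&=e^{\chi-\psi}\,\frac{\Gamma(t)\,\Gamma(t-N-F_t)}{\Gamma(t-F_t)\,\Gamma(t-N)}&&(t>N),\\
2\pi t_n'(\nu_t)w_t&=e^{\psi-\chi}\,\frac{\Gamma(t-F_t)\,\Gamma(N+1-t+F_t)}{\Gamma(t)\,\Gamma(N+1-t)}&&(1\le t\le N).
\end{align*}
The second line equals $e^{O(\omega)}[(N+1-t)/t]^{F_t}$. Hence
\begin{align}
\sum_j\Bigl|w_j-\frac1{2\pi t_n'(\nu_j)}\Bigr|=O(\omega).\label{eq:weights}
\end{align}

Let $\ell(u)=(u/N)\ln(eN/u)$. At distance $u$ from the right edge, replacing $F_t$, $\chi$ and $\psi$ by their edge values changes the logarithms by $O(\omega\ell(u))$. The left edge follows by reflection. For a particle with rapidity $p$ at distance $x$, and a hole with index $j$ at distance $y$, both at edge $\sigma$, this gives
\begin{align}
W(p)=e^{\kappa_\sigma+O(\omega\ell(x))}N^{-f_\sigma}\gamma_{f_\sigma}(x),\qquad
2\pi t_n'(\nu_j)w_j=e^{-\kappa_\sigma+O(\omega\ell(y))}N^{f_\sigma}\gamma_{-f_\sigma}(y).\label{eq:edge}
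\end{align}
The constant $\kappa_\sigma=O(\omega)$ is the same in both formulas.

\subsection{Reduction to particles and holes}

Fix a smooth contour ${\cal C}$ around $[-q,q]$ in the strip $|{\rm Im}\,z|<c/8$. For small $\omega$ it encloses all rapidities, and $W=1+O(\omega)$ near it. Consider the Banach space of functions analytic inside ${\cal C}$ and continuous up to it. On this space, the operator
\begin{align*}
({\cal T}\varphi)(z')=\oint_{\cal C}\frac{dz}{2\pi i}\frac{\varphi(z)}{W(z)(z-z')}
\end{align*}
is $1+O(\omega)$ in norm. To see this for $z'$ near ${\cal C}$, subtract $1/W(z')$ from $1/W(z)$ in the integrand. Taking residues gives
\begin{align}
({\cal T}\varphi)(\lambda_l)=\sum_jw_j\varphi(\nu_j)\frac{\Phi(\nu_j)}{\lambda_l-\nu_j}.\label{eq:toep}
\end{align}

For a particle rapidity $p$, consider the equation
\begin{align}
{\cal T}\varphi_p-\sum_jw_j\varphi_p(\nu_j)\tilde T(\nu_j,\cdot)=\oint_{\cal C}\frac{dz}{2\pi i}\frac{T(z,\cdot)}{W(z)(z-p)}.\label{eq:lin}
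\end{align}
By Eq.~(\ref{eq:weights}), the operator on the left is within $O(\omega)$ of $\varphi\mapsto\varphi-\int_{-q}^q\varphi(z)T_0(z,\cdot)\,dz/2\pi$. The latter is the identity plus a compact operator. It is strictly positive on $L^2[-q,q]$, hence injective and invertible. The right side of Eq.~(\ref{eq:lin}) is $T_0(p,\cdot)+O(\omega)$. Substitution shows that $R_0(p,\cdot)$ solves the limiting equation. Thus $\varphi_p=R_0(p,\cdot)+O(\omega)$.

Now integrate $S(z,\lambda_l)/[W(z)(z-p)]$ over ${\cal C}$, using the first form in Eq.~(\ref{eq:S}). The part containing $\Phi(\lambda_l)/(\lambda_l-z)$ has no poles outside ${\cal C}$ and is $O(z^{-2})$, so it contributes zero. By Eqs.~(\ref{eq:toep}) and (\ref{eq:lin}), the rest contributes $-\sum_jw_j\varphi_p(\nu_j)S(\nu_j,\lambda_l)$. Equating this to the sum of the residues at $p$ and at the $\nu_j$ yields
\begin{align*}
S(p,\lambda_l)=\sum_jg(p,j)S(\nu_j,\lambda_l),\qquad
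g(p,j)=W(p)w_j\Bigl[\frac{\Phi(\nu_j)}{\nu_j-p}-\varphi_p(\nu_j)\Bigr].
\end{align*}
Each particle row is therefore a combination of the sea rows, and
\begin{align}
\det S(\mu_j,\lambda_l)=\pm\det S(\nu_j,\lambda_l)\;\det_{\text{particles }p,\ \text{holes }j}g(p,j).\label{eq:wick}
\end{align}

For a particle and a hole at the same edge $\sigma$,
\begin{align*}
\frac{\Phi(\nu_j)}{2\pi t_n'(\nu_j)(\nu_j-p)}=\frac{\sin\pi f_\sigma}{\pi(x+y)}+O(\omega/L).
\end{align*}
For opposite edges the left side is $O(\omega/L)$. Define $E_n=g-G_f$. Equation~(\ref{eq:edge}) and $\gamma_s(x)=x^se^{O(s)}$ give, in both cases,
\begin{align*}
E_n(x,y)=-\frac{(x/N)^{f_\sigma}(y/N)^{-f_{\sigma'}}}{LZ_q}\Bigl[R_0(\sigma q,\sigma'q)+O\Bigl(\omega+\omega^2\ln\frac{eN}{x}\Bigr)\Bigr].
\end{align*}
Since $f_\pm=O(\omega)$, $\bar x,\bar y\le C$ and $\omega^2/C\le M_\pm/N\le C\omega$, both estimates on $E_n$ in Lemma~\ref{lem:ff} follow.

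\subsection{The sea determinant}

Let ${\sf D}_{jl}=\Phi(\nu_j)/(\lambda_l-\nu_j)$. Applying Eq.~(\ref{eq:toep}) to $\varphi={\cal T}^{-1}\tilde T(\nu_i,\cdot)$ gives
\begin{align*}
\det S(\nu_j,\lambda_l)=\det{\sf D}\,\det\bigl[\delta_{ij}-w_j\{T_0(\nu_i,\nu_j)+O(\omega)\}\bigr].
\end{align*}
Expand the last determinant in its Fredholm series. By Hadamard's inequality and Eq.~(\ref{eq:weights}), it equals $\Det(1-T_0/2\pi)+O(\omega)=\alpha\Det(1-{\cal K})+O(\omega)$. The same expansion and Eq.~(\ref{eq:stab}) show that $\det{\cal G}_0$ and $\det{\cal G}_n$ both equal $e^{O(\omega)}\Det(1-{\cal K})\prod_j2\pi t_n'(\nu_j)$.

We evaluate the Cauchy determinant $\det{\sf D}$ in the variable $t$. The change of variable alters the logarithm of each cross ratio by a mixed second difference of $\Theta$, which is $O(\omega^2/N^2)$. With Eq.~(\ref{eq:diag}),
\begin{align*}
\ln\frac{|\det{\sf D}|}{\prod_j2\pi t_n'(\nu_j)}=\sum_j\ln\sinc F_j+\sum_{j<l}\Lambda_{l-j}(F_j,F_l)+O(\omega),\qquad
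\Lambda_r(s,s')=\ln\Bigl[1+\frac{ss'}{(r-s)(r+s')}\Bigr].
\end{align*}
Euler's product gives $\ln\sinc s=-\sum_{r\ge1}\Lambda_r(s,s)$. The two sums therefore combine to
\begin{align*}
\sum_{j<l}\Bigl[\Lambda_{l-j}(F_j,F_l)-\tfrac12\Lambda_{l-j}(F_j,F_j)-\tfrac12\Lambda_{l-j}(F_l,F_l)\Bigr]
-\frac12\sum_j\Bigl(\sum_{r\ge j}+\sum_{r\ge N+1-j}\Bigr)\Lambda_r(F_j,F_j).
\end{align*}
The gradient of $\Lambda_r(s,s')-ss'/r^2$ is $O(\omega/r^3)$, and $|F_j-F_l|\le C\omega(l-j)/N$. Each bracket is thus $O(\omega^2N^{-2}+\omega^2N^{-1}(l-j)^{-2})$, and the brackets sum to $O(\omega^2)$. The last term is
\begin{align*}
-\frac12\sum_jF_j^2\Bigl(\frac1j+\frac1{N+1-j}\Bigr)+O(\omega^2)=-\frac12(f_+^2+f_-^2)\ln N+O(\omega^2).
\end{align*}
Inserting these results and Eq.~(\ref{eq:wick}) into Eq.~(\ref{eq:exactff}) proves Lemma~\ref{lem:ff}.

\section{Summation with state-dependent exponents}\label{app:soft}

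We prove Lemma~\ref{lem:soft} by a chaining argument that reveals the configuration one scale at a time. We first need a bound for constant complex $f$ with $|f_\pm|\le r$, where $r\le1/8$ is small.

Let ${\sf A}(x,y)=e^{-(\bar x+\bar y)/2}G_f(x,y)$ and ${\sf L}=\bigl(\begin{smallmatrix}0&{\sf A}\\-{\sf A}^T&0\end{smallmatrix}\bigr)$, which is trace class. By the hook-content and Giambelli formulas, $D_f$ at one edge is, up to sign, the Schur function $s_\pi(1^{f_\sigma})$ of the partition $\pi$ with Frobenius coordinates $(x-\frac12\,|\,y-\frac12)$. Cauchy's identity reads $\sum_\pi\xi^{|\pi|}s_\pi(1^{f_\sigma})^2=(1-\xi)^{-f_\sigma^2}$ \cite{macdonald}. Hence, as in Ref.~\cite{bo},
\begin{align*}
{\cal P}_f(n)=\frac{\det{\sf L}_n}{\det(1+{\sf L})},\qquad
\sum_{n\supset X}{\cal P}_f(n)=\det{\sf K}_X,\qquad
{\sf K}={\sf L}(1+{\sf L})^{-1}={\sf L}-{\sf L}(1+{\sf L})^{-1}{\sf L}.
\end{align*}
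Subscripts denote principal submatrices. These algebraic identities also hold for complex $f$.

Let $\chi_j$ project onto the points with $\bar u>2^{-j}$, for $j\ge0$. We have $|G_f(x,y)|\le Cr(x/y)^{{\rm Re}f_\sigma}/(x+y)$. The Schur test with weight $u^{-1/2}$ gives $\|{\sf L}\|\le Cr\le\frac12$. The Hilbert--Schmidt norms satisfy
\begin{align*}
\|\chi_j{\sf L}\|_2^2=\|{\sf L}\chi_j\|_2^2\le Cr^2\sum_{\bar u>2^{-j}}\frac{e^{-\bar u}}u\le Cr^2(j+1).
\end{align*}
The identity $1/(x+y)=\int_0^\infty e^{-s(x+y)}ds$ writes each block of ${\sf A}$ as an integral of rank-one operators. This bounds the trace norm:
\begin{align*}
\|\chi_j{\sf L}\chi_j\|_1\le Cr\sum_\sigma\int_{1/(2M_\sigma)}^\infty e^{-2^{-j}M_\sigma s}\,\frac{ds}s\le Cr(j+1).
\end{align*}
Together these estimates give $\|\chi_j{\sf K}\chi_j\|_1\le Cr(j+1)$.

Let ${\cal P}^j_f$ be the marginal of ${\cal P}_f$ on the points with $\bar u>2^{-j}$. The absolute values of the principal minors of order $i$ of a trace-class operator sum to at most $\|\cdot\|_1^i/i!$. Inclusion--exclusion therefore gives, for $B\ge1$,
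\begin{align}
\sum_X|{\cal P}^j_f(X)|B^{|X|}\le\sum_{X}(1+B)^{|X|}|\det{\sf K}_X|\le e^{C(1+B)r(j+1)},\label{eq:tv}
\end{align}
where $X$ ranges over the finite sets of these points. Take $B=2^{\beta+1}$, and fix $r$ so that the right side is at most $2^{(j+1)/4}$. Let $\eta_0=r/2$.

Let $\bar{\cal P}^j(X)$ be the mean of $|{\cal P}_f^j(X)|$ over the torus $|f_\pm|=r$. It also obeys Eq.~(\ref{eq:tv}). Cauchy's integral formula gives
\begin{align*}
|{\cal P}^j_f(X)-{\cal P}^j_{f'}(X)|\le C_\beta|f-f'|\,\bar{\cal P}^j(X)\qquad(f,f'\in[-\eta_0,\eta_0]^2).
\end{align*}
At $f'=0$ all the mass is on the empty set. Hence ${\cal P}^j_{f(X)}(X)\le C_\beta\eta\,\bar{\cal P}^j(X)$ for $X\ne\emptyset$.

Now define $S_j=\sum_X{\cal P}^j_{f(X)}(X)\Pi(X)^\beta$. Since $\Pi(X)\le2^{|X|}$, comparison with $f=0$ gives $|S_0-1|\le C_\beta\eta$. For a set $X$ at level $j+1$, let $X^-$ be its part with $\bar u>2^{-j}$. Consistency of the marginals gives
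\begin{align*}
S_{j+1}-S_j=\sum_X\bigl[{\cal P}^{j+1}_{f(X)}(X)-{\cal P}^{j+1}_{f(X^-)}(X)\bigr]\Pi(X^-)^\beta
+\sum_X{\cal P}^{j+1}_{f(X)}(X)\bigl[\Pi(X)^\beta-\Pi(X^-)^\beta\bigr].
\end{align*}
Here $|f_\pm(X)-f_\pm(X^-)|\le\eta2^{-j}|X|$, and the last bracket is at most $\beta|X|2^{-j/2}2^{\beta|X|}$. By Eq.~(\ref{eq:tv}), $|S_{j+1}-S_j|\le C_\beta\eta\,2^{-j/4}$. This is summable, and for large $j$ the quantity $S_j$ is the sum in Lemma~\ref{lem:soft}. The lemma follows.

\section{Evaluation of the spectral sum}\label{app:sum}

We prove Theorem~\ref{thm}. Put
\begin{align*}
N_\Delta=\frac{L\Delta}{4\pi v},\qquad\Xi=\frac{N_\Delta\,\omega^4}{M_+M_-},\qquad
\Psi(n)=N^{-(f_+^2+f_-^2)/2}\det(G_f+E_n),
\end{align*}
with $f=f(n)$. By Lemma~\ref{lem:ff} we need $\sum_{\cal N}|\Psi(n)|^2$, which will turn out to be of order $\Xi$. For $n'\subset n\in{\cal N}$ we have
\begin{align}
N^{-f_+^2-f_-^2}D_f(n')^2=[1+O(\omega)]\,e^{\sum_{u\in n'}\bar u}\,{\cal P}_f(n'),\qquad\sum_{u\in n'}\bar u\le C.\label{eq:toP}
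\end{align}

\subsection{Counting at fixed momentum and energy}

Split $n\in{\cal N}$ into three parts: two distinguished points $u_\pm$, one at each edge, a set $X_0$, and a remainder $n'$. Suppose that $X_0$, $n'$ and the types of $u_\pm$ (particle or hole) are given. Momentum then fixes $u_+-u_-$. Raising both $u_\pm$ by one increases the additive function ${\cal E}$ by $(4\pi v/L)[1+O(\omega)]$.

Let $i$ be the number of such steps that can be taken downward, ignoring collisions, while keeping ${\cal E}\ge\omega$. Then $0\le i\le N_\Delta[1+O(\omega)]$, and $i$ determines $n$.

Now fix $i$, $X_0$ and the types, and vary $n'$. The energy ${\cal E}$ and the momentum of $n'$ are $(C/L)$-Lipschitz in the metric $d$. Hence $u_\pm$ change by at most $C(d+1)\le3Cd$, since distinct configurations have $d\ge\frac12$. By Eq.~(\ref{eq:f}), $f(n)$ is a $(C/L)$-Lipschitz function of $n'$, bounded by $C\omega$. It extends to all configurations with the same bounds, by McShane's theorem \cite{mcshane} and truncation.

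Deleting a point moves a configuration by $u\le L\omega\bar u$, so Lemma~\ref{lem:soft} applies with $\eta=C\omega$. Call $n'$ \emph{soft} if $\sum_{u\in n'}\bar u\le\omega$. Otherwise $\Pi(n')-1\ge\sqrt\omega$. Using the lemma with the exponents $\beta$ and $\beta+1$, we obtain
\begin{align}
\sum_{n'}{\cal P}_f(n')\Pi(n')^\beta=1+O(\omega),\qquad
\sum_{n'\text{ not soft}}{\cal P}_f(n')\Pi(n')^\beta=O(\sqrt\omega),\label{eq:softsum}
\end{align}
where $f$ is the extended function of $n'$.

\subsection{Terms that can be discarded}

Laplace's expansion reads
\begin{align}
\det(G_f+E_n)=\sum_{X\subset n,\ X\text{ neutral}}\pm\det(E_n)_X\,D_f(n\setminus X).\label{eq:laplace}
\end{align}
Put $\zeta(u)=M_\sigma^{-1/2}\bar u^{-1/16}$. Since $M_\pm\le L\omega$, we have $|E_n(x,y)|\le C\omega\zeta(x)\zeta(y)$. If $X$ contains $j$ particles, Hadamard's inequality bounds its term by
\begin{align*}
{\cal B}(X)=j^{j/2}(C\omega)^j\,|D_f(n\setminus X)|\prod_{u\in X}\zeta(u).
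\end{align*}

Call the most distant point of $n$ at an edge its \emph{leader}, breaking ties in favor of the particle. By Eq.~(\ref{eq:scales}), the points at that edge satisfy $1/C\le\sum\bar u\le\bar u_{\rm lead}^{1/2}\sum\sqrt{\bar u}$. Hence
\begin{align}
1/\bar u_{\rm lead}\le C\,\Pi(n)^2.\label{eq:leader}
\end{align}

Let $(x,y)$ be the most distant particle and hole at one edge of a neutral configuration. Let $(x_i,y_i)$ be the other pairs at that edge. By Cauchy's determinant formula, removing $(x,y)$ divides $D_f$ by
\begin{align}
G_f(x,y)\prod_i\frac{(x-x_i)(y-y_i)}{(x+y_i)(y+x_i)}.\label{eq:cauchy}
\end{align}
The product lies in $[0,1]$ and is at least $1-(x^{-1}+y^{-1})\sum_i(x_i+y_i)$.

If a leader is missing from $X$, it belongs to the most distant pair of $n\setminus X$ at its edge. Add this pair to $X$. Doing so at both edges defines the \emph{completion} $X'$ of $X$, which contains both leaders. By Eq.~(\ref{eq:leader}), an added pair obeys $|G_f(x,y)|\le C\omega\zeta(x)\zeta(y)\Pi(n)^2$. Hence ${\cal B}(X)\le C\Pi(n)^4{\cal B}(X')$. A set $X'$ with $j$ particles is the completion of at most $(j+1)^2$ sets.

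Take any family ${\cal F}$ of pairs $(n,X')$. Let $\Psi_{\cal F}(n)$ be the part of $\Psi(n)$ coming from the terms with $(n,X')\in{\cal F}$. Apply the Cauchy--Schwarz inequality with the weights $\prod_{u\in X'}\min\{1,\sqrt{\bar u}\}$, whose sum over all subsets of $n$ is $\Pi(n)$. Write $n'=n\setminus X'$, and let $X_0$ be $X'$ without the leaders. Using Eqs.~(\ref{eq:toP}) and (\ref{eq:leader}), and $\Pi(n)\le4^j\Pi(n')$, we find
\begin{align*}
\sum_n|\Psi_{\cal F}(n)|^2\le\frac1{M_+M_-}\sum_{(n,X')\in{\cal F}}j^j(C\omega)^{2j}\,{\cal P}_f(n')\,\Pi(n')^{13}\prod_{u\in X_0}\frac{\bar u^{-5/8}}{M_\sigma}.
\end{align*}

Take the leaders as the distinguished points. Sum first over $n'$ by Eq.~(\ref{eq:softsum}), then over $i$, and finally over $X_0$ using $\sum_{\bar u\le s}\bar u^{-5/8}/M_\sigma\le Cs^{3/8}$. The terms with a given $j\ge2$ contribute at most $C\,\Xi\,j^j(C\omega)^{2j-4}/(2j-2)!$. In particular:
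\begin{enumerate}
\item The terms with $j\ge3$ contribute $O(\omega^2\,\Xi)$.
\item The terms with $j=2$ and $n'$ not soft contribute $O(\omega^{1/2}\,\Xi)$.
\item The terms with $j=2$ and some $\bar u<\sqrt\omega$ in $X_0$ contribute $O(\omega^{3/16}\,\Xi)$.
\end{enumerate}
Discarding all of them changes $\Psi$ by $O(\omega^{3/32}\,\Xi^{1/2})$ in $\ell^2({\cal N})$.

\subsection{The leading contribution}

The remaining states, which we call \emph{regular}, consist of a soft remainder $n'$ and one hard pair $(x_\sigma,y_\sigma)$ at each edge, with $\bar x_\sigma,\bar y_\sigma\ge\sqrt\omega$. This decomposition is unique. The surviving terms of Eq.~(\ref{eq:laplace}) are the four in which $X$ is a union of hard pairs. The products in Eq.~(\ref{eq:cauchy}) are now $1+O(\sqrt\omega)$. These four terms therefore add up to
\begin{align*}
\pm D_f(n')\Bigl[\det{}_{\rm hard}(G_f+E_n)+O\Bigl(\frac{\omega^{5/2}}{M_+M_-}\Bigr)\Bigr].
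\end{align*}

For a hard pair, $G_f(x_\sigma,y_\sigma)=[1+O(\sqrt\omega)]\,2\pi f_\sigma/(Lk_\sigma)$. Put $\varrho=Y_q^2/\alpha=v^2Z_q^2/(4\alpha)$, so that $R_0(q,q)=a-\varrho$ and $R_0(q,-q)=b+\varrho$. By Eqs.~(\ref{eq:f}) and (\ref{eq:Ehard}), the constant $a$ cancels, and
\begin{align*}
(LZ_q)^2\det{}_{\rm hard}(G_f+E_n)&=\det\begin{pmatrix}\varrho-bk_-/k_+&-b-\varrho\\-b-\varrho&\varrho-bk_+/k_-\end{pmatrix}+O\Bigl(\sqrt\omega\,\frac{k_+}{k_-}\Bigr)\\
&=-\varrho\,b\,\frac{(k_++k_-)^2}{k_+k_-}\,[1+O(\sqrt\omega)].
\end{align*}
The hard determinant is thus of order $\omega^2/(M_+M_-)$. Restore the prefactor in Eq.~(\ref{eq:ff}) and use $v(k_++k_-)=\omega[1+O(\omega)]$. The retained part of the form factor then has squared modulus
\begin{align}
[1+O(\sqrt\omega)]\,\frac{b^2k^4}{L^4k_+^2k_-^2}\,{\cal P}_f(n').\label{eq:main}
\end{align}

To sum this, take $x_\pm$ as the distinguished points and $X_0=\{y_+,y_-\}$. Define
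\begin{align*}
p_+=\frac{\omega+vk}{2v},\qquad s=\frac{2\pi y_+}{Lp_+},\qquad
p_-(s)=\frac1{2v}\Bigl[\Omega-(1-2s)\frac{k^2}{2m^*}\Bigr].
\end{align*}
For a regular state, the quadratic term in Eq.~(\ref{eq:energy}) equals $(1-2s)k^2/(2m^*)+O(\omega\Omega)$. Hence $k_+=p_+[1+O(\omega)]$ and $k_-=p_-(s)[1+O(\omega)]$.

The holes therefore range over $0<s<1$ and $0<2\pi y_-/L<p_-(s)$, up to boundary strips of relative width $O(\sqrt\omega)$. Conversely, take holes in this domain away from the strips. Since ${\cal E}$ is increasing in $x_\pm$, the same expansion shows that every soft $n'$ and every $0\le i\le N_\Delta(1-C\omega)$ give a regular state in ${\cal N}$. By Eq.~(\ref{eq:softsum}) with $\beta=0$, the sum of ${\cal P}_f(n')$ is then $1+O(\sqrt\omega)$. On the strips it is $O(1)$.

Summing Eq.~(\ref{eq:main}) over $n'$, $i$ and $y_\pm$ gives
\begin{align*}
[1+O(\sqrt\omega)]\,N_\Delta\,\frac{b^2k^4}{4\pi^2L^2p_+}\int_0^1\frac{ds}{p_-(s)}\asymp\frac{k^4}{\omega^4}\,\Xi .
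\end{align*}
By the triangle inequality in $\ell^2({\cal N})$, the discarded terms change this by a factor $1+O(\omega^{3/32})$. Multiplying by $2\pi L$ and using $b=K'/2$, we obtain
\begin{align*}
\int_JA_L\,d\omega=[1+O(\omega^{3/32})]\,\Delta\,\frac{vK'^2}{8\pi^2}\frac{k^4}{\omega+vk}\int_0^1\frac{ds}{\omega-vk-(1-2s)k^2/(2m^*)}.
\end{align*}
The right side is $[1+O(\omega^{3/32})]\,\Delta\,A_0(k,\omega)$. Across $J$, the function $A_0$ varies by a factor $1+O(\Delta/\Omega)=1+O(\omega^2)$. This proves Theorem~\ref{thm}.

\end{document}
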